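# A short proof of Sun's congruences involving $g_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}kx^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}kx^k$. A theorem of Z.-W. Sun gives ten congruences and one identity related to these polynomials, among them
$$\sum_{k=1}^{p-1}\frac{g_k(-1)}k\equiv0\pmod{p^2}\quad\text{and}\quad\sum_{k=1}^{p-1}\frac{g_k(-1)}{k^2}\equiv0\pmod p$$
for primes $p>5$. We give a short proof of the entire theorem. It needs no computer algebra and no congruences for Apéry numbers, and it assumes only textbook facts.

*2020 Mathematics Subject Classification.* Primary 11A07, 11B65; Secondary 05A19, 11B68.

*Keywords.* Congruences, binomial coefficients, Sun polynomials, Franel polynomials.

## 1. Introduction

The Chu–Vandermonde identity states that
$$\sum_{k=0}^n\binom ak\binom b{n-k}=\binom{a+b}n\qquad(n\in\mathbb N=\{0,1,2,\ldots\}).\tag{1.1}$$
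It will be our main tool for studying the polynomials
$$g_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}kx^k\tag{1.2}$$
and
$$f_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}nx^k=\sum_{k=0}^n\binom nk\binom k{n-k}\binom{2k}kx^k,\tag{1.3}$$
introduced by Z.-W. Sun in [S16] and [S13] respectively. We abbreviate $g_n(1)$ to $g_n$.

Write $H_n=\sum_{j=1}^n1/j$, $H_n^{(2)}=\sum_{j=1}^n1/j^2$ and $C_n=\binom{2n}n/(n+1)$. The Bernoulli and Euler numbers are denoted by $B_n$ and $E_n$, the Legendre symbol by $(\frac{\cdot}{p})$, and the Fermat quotient $(3^{p-1}-1)/p$ by $q_p(3)$. Congruences are taken in the ring of $p$-integral rational numbers, and coefficientwise for polynomials.

Our purpose is to simplify the proof of the main theorem of [S16], which we state with its original numbering.

**Theorem 1.1** (Sun). *Fix a prime $p>3$.*

(i) *The following congruences hold:*
$$\sum_{k=0}^{p-1}g_k(x)\left(1-p^2H_k^{(2)}\right)\equiv\sum_{k=0}^{p-1}\frac p{2k+1}\left(1-2p^2H_k^{(2)}\right)x^k\pmod{p^4},\tag{1.4}$$
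$$\sum_{k=1}^{p-1}g_k\equiv p^2\sum_{k=1}^{p-1}g_kH_k^{(2)}+\frac76p^3B_{p-3}\pmod{p^4},\tag{1.5}$$
$$\sum_{k=0}^{p-1}g_k(-1)\equiv\left(\frac{-1}p\right)+p^2\left(\sum_{k=0}^{p-1}g_k(-1)H_k^{(2)}-E_{p-3}\right)\pmod{p^3},\tag{1.6}$$
$$\sum_{k=0}^{p-1}g_k(-3)\equiv\left(\frac p3\right)\pmod{p^2}.\tag{1.7}$$

(ii) *In addition,*
$$\sum_{k=1}^{p-1}\frac{g_k(x)}k\equiv0\pmod p,\tag{1.8}$$
$$\sum_{k=1}^{p-1}\frac{g_{k-1}}k\equiv-2\left(\frac p3\right)q_p(3)\pmod p,\tag{1.9}$$
$$\sum_{k=1}^{p-1}kg_k\equiv-\frac34\pmod{p^2},\tag{1.10}$$
*and every positive integer $n$ satisfies*
$$\frac1{3n^2}\sum_{k=0}^{n-1}(4k+3)g_k=\sum_{k=0}^{n-1}\binom{n-1}k^2C_k.\tag{1.11}$$

(iii) *If $p>5$, then*
$$\sum_{k=1}^{p-1}\frac{g_k(-1)}{k^2}\equiv0\pmod p,\tag{1.12}$$
$$\sum_{k=1}^{p-1}\frac{g_k(-1)}k\equiv0\pmod{p^2},\tag{1.13}$$
$$\sum_{k=1}^{p-1}\frac{(-1)^kf_k(-1)}kH_k\equiv-2\left(\frac{-1}p\right)E_{p-3}\pmod p.\tag{1.14}$$

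*Remark 1.1.* The proof in [S16] passes through the Apéry polynomials. It quotes supercongruences for them from [S12] and [GZ], one of which rests on evaluating double harmonic sums. It also quotes a congruence for $f_n(x)$ from [S13] and several congruences for central binomial sums, including those of [ST] and [T], and it uses two recurrences produced by Zeilberger's algorithm. Later, Mao and Sun [MS] determined $\sum_{k=1}^{p-1}g_k$ modulo $p^3$, and Guo, Mao and Pan [GMP] showed that $n$ divides $\sum_{k=0}^{n-1}(4k+3)g_k(x)$. We know of no other proof of the whole theorem.

None of these results is assumed here. The main savings come from four observations.

- One application of (1.1) yields (1.4) and (1.8), and reduces (1.13) to (1.12).
- A partial fraction expansion removes the double harmonic sums from the proof of (1.5).
- Modulo $p$, the sums in (1.9) and (1.12) are, up to sign, Taylor coefficients of a single polynomial.
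- The identity (1.11) comes from the symmetry of trinomial coefficients.

Section 2 contains the exact identities that we need, and Theorem 1.1 is deduced from them in Section 3. The remarks in those sections identify the ingredients taken from earlier work.

## 2. Some identities related to $g_n(x)$

**Lemma 2.1.** *For $m\in\mathbb N$ and any $y$,*
$$\sum_{n=0}^m\binom mn\binom yng_n(x)=\sum_{k=0}^m\binom mk\binom yk\binom{m+y-2k}{m-k}\binom{2k}kx^k.\tag{2.1}$$

*Proof.* For $0\le k\le n\le m$ we have
$$\binom mn\binom yn\binom nk^2=\binom mk\binom yk\binom{m-k}{m-n}\binom{y-k}{n-k}.$$
Sum over $n$ by (1.1), multiply by $\binom{2k}kx^k$, and sum over $k$. ∎

For an odd prime $p$ and $0\le k<p$, put
$$w_k=\binom{p-1}k\binom{-p-1}k=\frac{(-1)^k(p+k)!}{p\,k!^2\,(p-1-k)!}=\prod_{j=1}^k\left(1-\frac{p^2}{j^2}\right).\tag{2.2}$$

**Corollary 2.1.** *For every odd prime $p$,*
$$\sum_{k=0}^{p-1}w_kg_k(x)=\sum_{k=0}^{p-1}\frac p{2k+1}w_k^2x^k\tag{2.3}$$
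*and*
$$\sum_{k=1}^{p-1}\frac{w_k}{p+k}g_k(x)=p\sum_{k=1}^{p-1}\frac{w_k^2}{(p+k)^2}x^k.\tag{2.4}$$

*Proof.* Take $m=p-1$ in (2.1). The choice $y=-p-1$ gives (2.3), because
$$\binom{-2-2k}{p-1-k}\binom{2k}k=(-1)^k\binom{p+k}{2k+1}\binom{2k}k=\frac{pw_k}{2k+1}.$$
For $y=-p$ we use
$$\binom{-1-2k}{p-1-k}\binom{2k}k=\frac{(-1)^k(p-1+k)!}{k!^2\,(p-1-k)!}=\binom{p-1}k\binom{-p}k=\frac{pw_k}{p+k}.$$
Cancelling the terms of index $0$ and dividing by $p$ gives (2.4). ∎

*Remark 2.1.* The case $y=-m-1$ of (2.1) is [S16, (2.11)], and the case $y=-m-2$ is [S16, (2.9)] combined with [S12, (1.5)]. Sun applies Chu–Vandermonde in the same direct way to obtain a $q$-analogue of the first case [S16, Theorem 2.3]. Writing that case in the form (2.4) is what lets us dispense with the computer-assisted Lemma 3.4 of [S16].

**Lemma 2.2.** *For every odd prime $p$,*
$$\sum_{k=0}^{p-1}\frac p{2k+1}w_k=1.\tag{2.5}$$

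*Proof.* We have the partial fraction expansion
$$\prod_{j=1}^p\frac{z-j}{z+j-1}=1-\sum_{k=0}^{p-1}\frac{pw_k}{z+k},$$
since the product tends to $1$ at infinity and its residue at $z=-k$ is
$$\frac{-(p+k)!/k!}{(-1)^kk!\,(p-1-k)!}=-pw_k.$$
Now put $z=1/2$, where each of the $p$ factors equals $-1$. ∎

**Lemma 2.3.** *For every $n\in\mathbb N$,*
$$\sum_{k=1}^n\frac{(-1)^k}{k^2}\cdot\frac{(n+k)!\,(n-k)!}{n!^2}=\frac54\sum_{k=1}^n\frac{(-1)^k}{k^2}\binom{2k}k+\frac12H_n^{(2)}.\tag{2.6}$$

*Proof.* Call the left side $S_n$, so that $S_0=0$. Fix $n\ge1$ and let $t_k=(-1)^k(n+k)!\,(n-k-1)!$ for $0\le k<n$. For $0<k<n$, the $k$th term of $S_n$ minus the $k$th term of $S_{n-1}$ is
$$\frac{(-1)^{k-1}(n+k-1)!\,(n-k-1)!}{n!^2}=\frac{t_{k-1}-t_k}{2n\cdot n!^2}.$$
Therefore
$$S_n-S_{n-1}=\frac{(-1)^n}{n^2}\binom{2n}n+\frac{t_0-t_{n-1}}{2n\cdot n!^2}=\frac54\cdot\frac{(-1)^n}{n^2}\binom{2n}n+\frac1{2n^2},$$
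and (2.6) follows by induction. ∎

*Remark 2.2.* This is a variant of the telescoping behind Apéry's series for $\zeta(3)$ (see [vP]), with the factorial quotient inverted. Telescoping of this kind was applied to congruences in [HP].

## 3. Proof of Theorem 1.1

Throughout this section $p>3$ is a prime, $h=(p-1)/2$ and $\varepsilon=(\frac p3)$. We shall often use that $p\mid\binom{2k}k$ for $h<k<p$.

Bernoulli and Euler numbers enter only through two known congruences (cf. [Su, Corollary 5.2] and [S12, Lemma 2.2]). We recall their standard proofs for completeness.

**Lemma 3.1.** *We have*
$$H_h^{(2)}\equiv\frac73pB_{p-3}\pmod{p^2}\quad\text{and}\quad\sum_{j=1}^h\frac{(-1)^j}{j^2}\equiv2(-1)^hE_{p-3}\pmod p.\tag{3.1}$$

*Proof.* Let $B_n(t)$ and $E_n(t)$ be the Bernoulli and Euler polynomials, and put $m=p(p-1)-2$. The number $B_n(\frac12)=(2^{1-n}-1)B_n$ vanishes for odd $n$, and $pB_n$ is $p$-integral by the von Staudt–Clausen theorem. Expanding about $\frac12$, we get
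$$H_h^{(2)}\equiv\sum_{j=1}^hj^m=\frac{B_{m+1}(\frac12+\frac p2)}{m+1}\equiv\frac p2(2^{1-m}-1)B_m\pmod{p^2}.$$
Modulo $p$ we have $2^{1-m}\equiv8$, and Kummer's congruence $B_m/m\equiv B_{p-3}/(p-3)$ gives $B_m\equiv\frac23B_{p-3}$. This proves the first assertion.

For the second, $E_n(t)+E_n(t+1)=2t^n$ and $E_{p-3}(0)=0$ yield
$$2\sum_{j=0}^h(-1)^jj^{p-3}=(-1)^hE_{p-3}(h+1)\equiv(-1)^hE_{p-3}(\tfrac12)\equiv4(-1)^hE_{p-3}\pmod p.\qquad∎$$

**Lemma 3.2.** *We have*
$$\sum_{n=1}^{p-1}\frac{g_n(x)}{n^2}\equiv-\sum_{k=1}^h\binom{2k}k\frac{x^k}{k^2}\pmod p\tag{3.2}$$
*and*
$$\sum_{n=1}^{p-1}\frac{g_{n-1}(x)}n\equiv2\sum_{k=1}^h\binom{2k}kH_kx^k\pmod p.\tag{3.3}$$

*Proof.* Modulo $p$, the sum $\sum_{n=1}^{p-1}n^j$ is $-1$ if $p-1\mid j$ and $0$ otherwise. Hence, if $P(z)$ has $p$-integral coefficients and degree at most $p-1$, then
$$\sum_{n=1}^{p-1}\frac{P(n)}{n^r}\equiv-[z^r]P(z)\pmod p\qquad(r=1,2),$$
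where $[z^r]$ extracts the coefficient of $z^r$. The polynomial
$$G(z)=\sum_{k=0}^h\binom zk^2\binom{2k}kx^k$$
is of this kind, and $G(n)\equiv g_n(x)\pmod p$ for $0\le n<p$. Take $P(z)=G(z)$ with $r=2$, and $P(z)=G(z-1)$ with $r=1$. It remains to note that for $k\ge1$,
$$[z^2]\binom zk^2=\frac1{k^2}\quad\text{and}\quad[z]\binom{z-1}k^2=[z]\prod_{j=1}^k\left(1-\frac zj\right)^2=-2H_k.\qquad∎$$

*Proof of Theorem 1.1.* (i) By (2.2), $w_k\equiv1-p^2H_k^{(2)}\pmod{p^4}$. Since $p/(2k+1)$ is $p$-integral for $0\le k<p$, reducing (2.3) modulo $p^4$ gives (1.4).

Denote the right side of (1.4) by $R(x)$, and put
$$L(x)=\sum_{k=0}^{p-1}\frac p{2k+1}x^k.$$
For $x=\pm1$, pairing the indices $k=h\pm j$ shows that
$$L(x)=x^h\left(1+\sum_{j=1}^h\frac{2p^2x^j}{p^2-4j^2}\right)\equiv x^h\left(1-\frac{p^2}2\sum_{j=1}^h\frac{x^j}{j^2}\right)\pmod{p^4}.\tag{3.4}$$
As $p^2\mid w_k-1$, we have $w_k^2\equiv2w_k-1\pmod{p^4}$. So (2.5), (3.4) and (3.1) give
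$$R(1)\equiv2-L(1)\equiv1+\frac{p^2}2H_h^{(2)}\equiv1+\frac76p^3B_{p-3}\pmod{p^4},$$
which proves (1.5).

Next, $R(x)\equiv L(x)\pmod{p^3}$, because $p$ divides $p/(2k+1)$ for $k\ne h$ and $p$ divides $H_h^{(2)}$. By (3.4) and (3.1), $L(-1)\equiv(-1)^h-p^2E_{p-3}\pmod{p^3}$. This proves (1.6).

For (1.7), take the real and imaginary parts of $(1+\sqrt{-3})^p=2^pe^{p\pi i/3}=2^{p-1}(1+\varepsilon\sqrt{-3})$ to get
$$\sum_{j=0}^h\binom p{2j}(-3)^j=2^{p-1}\quad\text{and}\quad\sum_{k=0}^h\binom p{2k+1}(-3)^k=2^{p-1}\varepsilon.$$
In particular, $(-3)^h\equiv\varepsilon\pmod p$. Since $\binom pj\equiv(-1)^{j-1}p/j\pmod{p^2}$ for $1\le j\le p$, we obtain
$$\begin{aligned}L(-3)&=\sum_{k=0}^h\frac{p(-3)^k}{2k+1}+(-3)^h\sum_{j=1}^h\frac{p(-3)^j}{p+2j}\\&\equiv2^{p-1}\varepsilon-(-3)^h(2^{p-1}-1)\\&=\varepsilon+(2^{p-1}-1)\left(\varepsilon-(-3)^h\right)\equiv\varepsilon\pmod{p^2}.\end{aligned}$$
Thus (1.4) implies (1.7).

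(ii) For $0<k<p$ we have $w_k/(p+k)\equiv1/k-p/k^2\pmod{p^2}$. Hence (2.4) and (3.2) give
$$\sum_{n=1}^{p-1}\frac{g_n(x)}n\equiv p\sum_{k=1}^{p-1}\frac{x^k}{k^2}-p\sum_{k=1}^h\binom{2k}k\frac{x^k}{k^2}\pmod{p^2},\tag{3.5}$$
which contains (1.8).

To prove (1.9), consider $u_n=\sum_{0\le k\le n/2}(-1)^k\binom{n-k}k$. Pascal's rule gives $u_n=u_{n-1}-u_{n-2}$. So $u_0,u_1,\ldots$ repeats the block $1,1,0,-1,-1,0$, and $u_{p-1}=\varepsilon$. For $0\le k\le h$, separating alternate factors of the numerator gives
$$\binom{p-1-k}k=\frac{\prod_{j=1}^{2k}(p-j)}{k!\prod_{j=1}^k(p-j)}=4^k\binom hk\prod_{j=1}^k\frac{j-p/2}{j-p}\equiv4^k\binom hk\left(1+\frac p2H_k\right)\pmod{p^2}.$$
Multiply by $(-1)^k$ and sum over $k$. As $(-4)^k\binom hk\equiv(-4)^k\binom{-1/2}k=\binom{2k}k\pmod p$, the result is
$$\varepsilon\equiv(-3)^h+\frac p2\sum_{k=1}^h\binom{2k}kH_k\pmod{p^2}.$$
By (3.3), therefore,
$$\sum_{n=1}^{p-1}\frac{g_{n-1}}n\equiv4\,\frac{\varepsilon-(-3)^h}p=\frac{-4q_p(3)}{\varepsilon+(-3)^h}\equiv-2\varepsilon q_p(3)\pmod p,$$
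which is (1.9).

We turn to (1.11). Substituting $\binom{2k}k=\sum_{a+b=k}\binom ka^2$ in (1.2) gives the known formula (cf. [RS])
$$g_n=\sum_{a+b+c=n}\left(\frac{n!}{a!\,b!\,c!}\right)^2.$$
The same substitution and the symmetry in $a,b,c$ give
$$\sum_{k=0}^nk\binom nk^2\binom{2k}k=\sum_{a+b+c=n}(a+b)\left(\frac{n!}{a!\,b!\,c!}\right)^2=\frac{2n}3g_n.$$
Let
$$T_n=n^2\sum_{k=0}^{n-1}\binom{n-1}k^2C_k=\sum_{k=0}^n(n-k)^2\binom nk^2C_k.$$
Since $(n+1)^2-(n-k)^2=(k+1)(2n+1-k)$, we find
$$T_{n+1}-T_n=\sum_{k=0}^n(2n+1-k)\binom nk^2\binom{2k}k=\frac{4n+3}3g_n.$$
As $T_0=0$, this proves (1.11).

In particular, $p^2$ divides $\sum_{k=0}^{p-1}(4k+3)g_k$. By (1.5), $\sum_{k=0}^{p-1}g_k\equiv1\pmod{p^2}$, and (1.10) follows.

(iii) Let $p>5$ and take $n=p-1$ in (2.6). Every term on the left is divisible by $p$, and $H_{p-1}^{(2)}\equiv2H_h^{(2)}\equiv0\pmod p$. Hence
$$\sum_{k=1}^h\frac{(-1)^k}{k^2}\binom{2k}k\equiv\sum_{k=1}^{p-1}\frac{(-1)^k}{k^2}\binom{2k}k\equiv0\pmod p.\tag{3.6}$$
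Now (3.2) gives (1.12). Pairing $k$ with $p-k$ shows that $\sum_{k=1}^{p-1}(-1)^k/k^2\equiv0\pmod p$, so (3.5) gives (1.13).

It remains to prove (1.14). Fix $k$ with $1\le k\le h$ and put $c_n=\binom nk\binom k{n-k}$, so that $[x^k]f_n(x)=\binom{2k}kc_n$. By (1.1),
$$\binom zk^2=\binom zk\sum_{n=k}^{2k}\binom{z-k}{n-k}\binom k{2k-n}=\sum_{n=k}^{2k}c_n\binom zn.$$
Dividing by $z$ gives the polynomial identity
$$\frac1z\binom zk^2=\sum_{n=k}^{2k}\frac{c_n}n\left(\binom zn-\binom{z-1}n\right),$$
whose left side vanishes at $z=0$. Sum it over $z=0,1,\ldots,p-1$. Since $2k<p$, we get
$$\sum_{z=1}^{p-1}\frac1z\binom zk^2=\sum_{n=k}^{2k}\frac{c_n}n\left(\binom{p-1}n-(-1)^n\right)\equiv-p\sum_{n=k}^{2k}\frac{(-1)^nH_n}nc_n\pmod{p^2}.$$
After multiplication by $\binom{2k}k$, the first sum is the coefficient of $x^k$ on the left of (3.5). It follows that the coefficients of $x,\ldots,x^h$ agree on the two sides of
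$$\sum_{n=1}^{p-1}\frac{(-1)^nH_n}nf_n(x)\equiv\sum_{k=1}^h\left(\binom{2k}k-1\right)\frac{x^k}{k^2}\pmod p.\tag{3.7}$$
By (1.3), all other coefficients of $f_1(x),\ldots,f_{p-1}(x)$ vanish modulo $p$, so (3.7) holds. Putting $x=-1$ and applying (3.6) and (3.1), we obtain (1.14). ∎

*Remark 3.1.* Congruences (3.2) and (3.5) occur, with different proofs, in [S16], and (3.6) is due to Tauraso [T]. The pairing in (3.4) is used in [S12]. The idea of deducing (1.14) from a second evaluation of $\sum g_n(x)/n$ is Sun's, and the expansion of $\binom zk^2$ is classical (cf. [GMP, Lemma 3.1]). For general results on $\sum\binom{2k}kH_kx^k$ modulo $p$, see [MT].

## References

[GMP] V. J. W. Guo, G.-S. Mao and H. Pan, *Proof of a conjecture involving Sun polynomials*, arXiv:1511.04005.

[GZ] V. J. W. Guo and J. Zeng, *Proof of some conjectures of Z.-W. Sun on congruences for Apéry polynomials*, J. Number Theory **132** (2012), 1731–1740.

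[HP] Kh. Hessami Pilehrood and T. Hessami Pilehrood, *Congruences arising from Apéry-type series for zeta values*, arXiv:1108.1893.

[MS] G.-S. Mao and Z.-W. Sun, *Two congruences involving harmonic numbers with applications*, arXiv:1412.0523.

[MT] S. Mattarei and R. Tauraso, *From generating series to polynomial congruences*, arXiv:1703.02322.

[RS] L. B. Richmond and J. Shallit, *Counting abelian squares*, Electron. J. Combin. **16** (2009), #R72.

[Su] Z.-H. Sun, *Congruences concerning Bernoulli numbers and Bernoulli polynomials*, Discrete Appl. Math. **105** (2000), 193–223.

[S12] Z.-W. Sun, *On sums of Apéry polynomials and related congruences*, J. Number Theory **132** (2012), 2673–2699.

[S13] Z.-W. Sun, *Congruences for Franel numbers*, Adv. in Appl. Math. **51** (2013), 524–535.

[S16] Z.-W. Sun, *Congruences involving $g_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}kx^k$*, Ramanujan J. **40** (2016), 511–533.

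[ST] Z.-W. Sun and R. Tauraso, *New congruences for central binomial coefficients*, Adv. in Appl. Math. **45** (2010), 125–148.

[T] R. Tauraso, *More congruences for central binomial coefficients*, J. Number Theory **130** (2010), 2639–2649.

[vP] A. van der Poorten, *A proof that Euler missed … Apéry's proof of the irrationality of $\zeta(3)$*, Math. Intelligencer **1** (1979), 195–203.
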